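\documentclass[10pt, a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Piv}{Piv}
\DeclareMathOperator{\Bin}{Bin}

\title{The order of the mixing exponent for subset Glauber dynamics on graphs of bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bordewich and Kang bounded the mixing time of subset Glauber dynamics with $\lambda$-multiplicative weights by $O(n^{4+4(k+1)|\log_2\lambda|})$ on $n$-vertex graphs of tree-width $k$, and asked whether a fixed-parameter bound holds. We lower their exponent for all $k$ and $\lambda$, and we answer their question in the negative: the worst-case exponent is $\Theta(1+k|\log\lambda|)$, with absolute implied constants. The answer is negative even for the random cluster model, at every fixed $q>2$ and every fixed edge weight.

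Keywords: Markov chain Monte Carlo, subset expansion, tree-width, fixed-parameter tractability, entropy factorisation, Tutte polynomial, random cluster model.
\end{abstract}

\section{Introduction}

We study how the mixing time of a Markov chain on the edge subsets of a graph depends on tree-width. We show that, in the worst case, it is a polynomial whose degree grows linearly with the tree-width.

Many graph polynomials can be written as $\sum_{S\subseteq E}w((V,S))$, where $G=(V,E)$ is the input graph and $w$ is a positive weight function. The example to keep in mind is the partition function of the random cluster model,
\begin{align}\label{eqn:RC}
Z_{RC}(G;q,\mu)=\sum_{S\subseteq E}q^{\kappa(S)}\mu^{|S|},
\end{align}
where $\kappa(S)$ counts the components of $(V,S)$. Up to normalisation, this is the Tutte polynomial $T(G;x,y)$ with $q=(x-1)(y-1)$ and $\mu=y-1$. The \emph{single bond flip chain} samples $S$ in proportion to its weight by changing one edge at a time.

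Ge and \v{S}tefankovi\v{c}~\cite{GeSt} used canonical paths to prove that this chain mixes rapidly for~\eqref{eqn:RC} on graphs of bounded tree-width. Bordewich and Kang~\cite{BK11} isolated a property of $w$ that makes such an argument work, called $\lambda$-multiplicativity, and verified it for several other polynomials. On graphs with $n$ vertices and tree-width $k$, they obtained the mixing time bound
\begin{align}\label{eqn:BK}
O\left(n^{4+4(k+1)|\log_2\lambda|}\log(1/\eps)\right).
\end{align}
They later extended the method to hypergraphs and matroids~\cite{BK14}. The Tutte polynomial can be evaluated exactly in time $f(k)n^{O(1)}$, and~\cite{BK11} closes by asking whether the mixing time obeys a fixed-parameter bound of this kind too.

A similar picture has since emerged for spin systems. Eppstein and Frishberg~\cite{EpFr} proved $n^{O(k)}$ mixing for the hard-core model and related chains, and raised the same question for them. Chen~\cite{Chen} improved their exponents by factorising variance recursively along separators. On the side of lower bounds, Berger, Kenyon, Mossel and Peres~\cite{BKMP} showed that the exponent for the Ising model on a regular tree grows linearly with the inverse temperature. Marin~\cite{Mar} showed that a quasi-polynomial bound for the hard-core model is optimal at bounded tree-independence number. We know of no earlier lower bound for subset Glauber dynamics whose exponent grows with $k$ while $w$ stays fixed.

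Our results are stated in Section~\ref{sec:results}. In brief, they are as follows.
\begin{itemize}
\item Up to a logarithmic factor in the mixing time, the exponent in~\eqref{eqn:BK} can be replaced by
\[
\min\{1+2.89(k+1)|\log_2\lambda|,\ 8.3+1.93(k+1)|\log_2\lambda|\}.
\]
\item For all $k$ and $\lambda$, this is optimal up to an absolute constant factor.
\item For the random cluster model with any fixed $q>2$ and $\mu>0$, the worst-case mixing time is $n^{\Theta(k)}$. So there is no fixed-parameter bound.
\end{itemize}
The threshold in the last statement cannot be lowered, because at $q=2$ the chain mixes in polynomial time on all graphs, by a theorem of Guo and Jerrum~\cite{GuJe}. We do not determine the best constant in the exponent.

Section~\ref{sec:definitions} contains the definitions and Section~\ref{sec:proofs} the proofs. In Section~\ref{sec:vertex} we carry the upper bound over to vertex subsets.

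\section{Definitions}\label{sec:definitions}

\subsection{$\lambda$-multiplicative weight functions and cross-ratios}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m\ge2$ edges. We write $w(S)$ for $w((V,S))$, $\hat\lambda$ for $\max\{\lambda,1/\lambda\}$, and $\varphi$ for $(1+\sqrt5)/2$. The difference between the maximum and minimum of a function $g$ is denoted $\osc g$.

Following~\cite{BK11}, a positive weight function $w$ is \emph{$\lambda$-multiplicative} if
\begin{align}\label{eqn:mult}
\hat\lambda^{-|K|}\le\frac{w(H_1)w(H_2)}{w(H)}\le\hat\lambda^{|K|}
\end{align}
whenever a graph $H$ is the union of edge-disjoint subgraphs $H_1,H_2$ with $V(H_1)\cap V(H_2)=K$. As with the multivariate Tutte polynomial in~\cite{BK11}, $w$ may depend on the identities of the edges. We assume that $|\ln w|$ is bounded on graphs with at most two vertices, which is automatic if $w$ is an isomorphism invariant. By~\eqref{eqn:mult}, with $K$ the ends of an edge, adding an edge then changes $\ln w$ by a bounded amount.

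Our upper bound needs less than~\eqref{eqn:mult}. The \emph{cross-ratio} of a positive matrix $M$ is the maximum of $M(x,y)M(x',y')/(M(x,y')M(x',y))$. For $A\subseteq E$, let $\Delta(A)$ be the cross-ratio of the matrix $w(S\cup S')$ indexed by $S\subseteq A$ and $S'\subseteq E\setminus A$.

A \emph{branch decomposition} of $E$ is a tree of maximum degree at most three whose leaves are the elements of $E$. Each edge of the tree \emph{displays} the two sets of leaves that it separates. We call $w$ \emph{$\Delta$-decomposable} on $E$ if some branch decomposition has $\Delta(A)\le\Delta$ for every displayed set $A$. These notions make sense for any positive function on the subsets of a finite set.

\subsection{Examples of decomposable weightings}\label{subsec:examples}

Let $\partial A$ be the set of vertices incident with both $A$ and $E\setminus A$. Robertson and Seymour~\cite[(5.1)]{RoSe} proved that a graph of tree-width at most $k$ has a branch decomposition in which $|\partial A|\le k+1$ for every displayed set $A$.

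Suppose that $w$ is $\lambda$-multiplicative. Applying~\eqref{eqn:mult} with $K=\partial A$ to the four entries in a cross-ratio gives $\Delta(A)\le\hat\lambda^{4|\partial A|}$; this is the computation behind the congestion bound of~\cite{BK11}. So $w$ is $\hat\lambda^{4(k+1)}$-decomposable on graphs of tree-width at most $k$.

For the random cluster model one can say more. The \emph{rank} $r(P)$ of a partition $P$ of a set $K$ is $|K|$ minus the number of classes. The join of two partitions satisfies
\begin{align}\label{eqn:rank}
\max\{r(P),r(Q)\}\le r(P\vee Q)\le r(P)+r(Q).
\end{align}
If $H,H_1,H_2,K$ are as in~\eqref{eqn:mult}, and the components of $H_1$ and $H_2$ induce the partitions $P$ and $Q$ of $K$, then
\begin{align}\label{eqn:glue}
\kappa(H)=\kappa(H_1)+\kappa(H_2)-|K|+r(P)+r(Q)-r(P\vee Q).
\end{align}
Hence, for some partitions $P,P',Q,Q'$ of $\partial A$, the cross-ratio $\Delta(A)$ is $q$ raised to the power
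\[
\big(r(P'\vee Q)+r(P\vee Q')\big)-\big(r(P\vee Q)+r(P'\vee Q')\big).
\]
Let $\rho$ be the rank of the join of all four partitions. By~\eqref{eqn:rank}, each bracket lies in $[\rho,2\rho]$, and $\rho\le k$ if $|\partial A|\le k+1$. So the weighting~\eqref{eqn:RC} is $\hat q^{\,k}$-decomposable on graphs of tree-width at most $k$.

\subsection{Glauber dynamics for edge subsets}

From the state $S$, the single bond flip chain picks $e\in E$ uniformly and moves to $S\oplus\{e\}$ with probability $\frac12\min\{1,w(S\oplus\{e\})/w(S)\}$. Otherwise it stays put. It is reversible with respect to the distribution $\pi\propto w$, whose least value satisfies $\ln(1/\pi_{\min})=O(m)$. For $0<\eps\le1/2$, the \emph{mixing time} $\tau(\eps)$ is the number of steps needed to come within total variation distance $\eps$ of $\pi$ from the worst initial state.

For $\mathcal A\subseteq2^E$, let $\Piv(\mathcal A)$ consist of those $S$ for which exactly one of $S$ and $S\oplus\{e\}$ lies in $\mathcal A$, for some $e$. The bottleneck bound~\cite[Theorem~7.4]{LePe} gives
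\begin{align}\label{eqn:bottleneck}
\tau(1/4)\ge\frac{\min\{\pi(\mathcal A),1-\pi(\mathcal A)\}}{4\pi(\Piv(\mathcal A))}.
\end{align}
We also have $\tau(1/4)\ge m/4$ for every $w$, by the same theorem, since a given edge changes with probability at most $1/m$ per step.

\section{Results}\label{sec:results}

For $\Delta\ge1$, put
\[
\alpha(\Delta)=\min\left\{1+\log_\varphi\frac{1+\sqrt\Delta}{2},\ \ 8.3+\frac13\log_\varphi\Delta\right\}.
\]
In the three theorems below, the constants implied by $O(\cdot)$ and $\Omega(\cdot)$ may depend on $k$ and $w$.

\begin{theorem}\label{thm:upper}
Let $w$ be $\lambda$-multiplicative. On $n$-vertex graphs of tree-width at most $k$, we have $\tau(\eps)=O(n^{\alpha}\log(n/\eps))$, where
\[
\alpha=\alpha\big(\hat\lambda^{4(k+1)}\big)\le\min\{1+2.89(k+1)|\log_2\lambda|,\ 8.3+1.93(k+1)|\log_2\lambda|\}.
\]
For the weighting~\eqref{eqn:RC} with $q,\mu>0$, we may take
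\[
\alpha=\alpha\big(\hat q^{\,k}\big)\le\min\{1+0.73k|\log_2q|,\ 8.3+0.49k|\log_2q|\}.
\]
\end{theorem}

For comparison, the congestion bound of Ge and \v{S}tefankovi\v{c} for~\eqref{eqn:RC} gives an exponent with leading term $(k+1)|\log_2q|$. Both earlier arguments would benefit from the sharper estimate $(k+1)\log_3n+O(k)$ for linear-width. They would then give the exponent $3+\log_3\Delta$, with $\Delta$ as in Subsection~\ref{subsec:examples}. This still exceeds $\alpha(\Delta)$ for every $\Delta\ge1$: compare with the first term of $\alpha(\Delta)$ if $\ln\Delta\le25$, and with the second otherwise.

\begin{theorem}\label{thm:lower}
For every $k\ge1$ and $\lambda>0$ there is a $\lambda$-multiplicative weight function such that, for all large $n$, some $n$-vertex graph of tree-width at most $k$ has
\[
\tau(1/4)=\Omega\left(n^{\frac18k|\log_3\lambda|-8}\right).
\]
\end{theorem}

The weight function in Theorem~\ref{thm:lower} is built for the purpose, and it depends on the identities of the edges. The next theorem concerns a classical one.

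\begin{theorem}\label{thm:RC}
For every $q>2$ there is $c_q>0$ with the following property. Fix $\mu>0$ and $k\ge1$. For all large $n$, some $n$-vertex simple graph of tree-width at most $k$ has $\tau(1/4)=\Omega(n^{c_qk})$ under the weighting~\eqref{eqn:RC}.
\end{theorem}

Together with the bound $\tau(1/4)\ge m/4$, these theorems give the following.

\begin{corollary}
\begin{enumerate}
\item Let $\alpha^*(k,\lambda)$ be the infimum of those $a$ for which every $\lambda$-multiplicative weight function has $\tau(1/4)=O(n^a)$ on graphs of tree-width at most $k$. Then $\alpha^*(k,\lambda)=\Theta(1+k|\log\lambda|)$ for all $k\ge1$ and $\lambda>0$, with absolute implied constants.
\item Fix $x,y>1$ with $(x-1)(y-1)>2$. The worst-case mixing time of the chain for $T(G;x,y)$ on graphs of tree-width at most $k$ is $n^{\Theta(k)}$ as $n\to\infty$. In particular, it is not bounded by $f(k)n^{O(1)}$ for any function $f$.
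\end{enumerate}
\end{corollary}

\section{Proofs}\label{sec:proofs}

We begin with an outline. For the upper bound, we split $E$ repeatedly along a branch decomposition and apply a two-block inequality at each split. This is the scheme that Chen~\cite{Chen} used for spin systems. Our gain comes from two inequalities that depend only on the cross-ratio $\Delta$, and lose a factor of $(1+\sqrt\Delta)/2$ and $20\Delta^{1/3}$ respectively.

For the lower bounds, we place a gadget with two phases at each node of a ternary tree. Neighbouring gadgets interact through $\Theta(k)$ vertices, so the phases behave like Ising spins with coupling $\Theta(k)$. The recursive majority cut of~\cite{BKMP} is then a bottleneck. No symmetry exchanges our two phases, so they must be rebalanced at every level of the tree.

\subsection{The upper bound}

\begin{theorem}\label{thm:abstract}
Let $w$ be $\Delta$-decomposable on a set $E$ of size $m\ge2$, and let $D=\lceil\log_\varphi m\rceil$. Then $\tau(\eps)$ is at most each of
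\[
\left\lceil2m\Big(\frac{1+\sqrt\Delta}{2}\Big)^{D}\ln\frac{\ln(1/\pi_{\min})}{2\eps^2}\right\rceil
\quad\text{and}\quad
\left\lceil2m\,\Delta^{1/3}\big(20\Delta^{1/3}\big)^{D}\ln\frac1{\eps\pi_{\min}}\right\rceil.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Theorem~\ref{thm:abstract} with the values of $\Delta$ from Subsection~\ref{subsec:examples}. Use $m\le kn$, $\ln(1/\pi_{\min})=O(m)$ and $\log_\varphi20<6.3$.
\end{proof}

Theorem~\ref{thm:abstract} rests on three lemmas. Fix a branch decomposition. In one \emph{round}, each part $X$ of a partition may be replaced by $X\cap A$ and $X\setminus A$, for a displayed set $A$ that may depend on $X$. The first lemma is a Fibonacci argument of a kind familiar from tree searching.

\begin{lemma}\label{lem:rounds}
If $X\subseteq E$ and $|X|\le\varphi^j$, then $j$ rounds suffice to split $X$ into singletons.
\end{lemma}

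\begin{proof}
This is trivial for $j\le1$, so let $j\ge2$. If some edge of the tree has at most $\varphi^{j-1}$ elements of $X$ on each side, split there and use induction. Otherwise, every edge has more than $\varphi^{j-1}$ elements on one side, and so fewer than $\varphi^j-\varphi^{j-1}=\varphi^{j-2}$ on the other. Orient each edge towards its heavier side and take a sink. The sink is not a leaf, as $\varphi^{j-1}>1$. Each of its at most three branches holds fewer than $\varphi^{j-2}$ elements of $X$. Two rounds separate these branches, and induction finishes the proof.
\end{proof}

In the next two lemmas, $\pi$ is a positive distribution on a finite product $\mathcal X\times\mathcal Y$, with cross-ratio at most $\Delta$ and marginals $\pi_1,\pi_2$. Write $\Ent f=\Ex_\pi[f\ln f]-\Ex_\pi f\ln\Ex_\pi f$. Let $\Ent_1f$ be the entropy of $f(\cdot,y)$ under $\pi(\cdot\,|\,y)$, averaged over $y\sim\pi_2$, and define $\Ent_2f$ symmetrically.

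The proof of the first combines a fixed point argument of Gautier, Hein and Tudisco~\cite{GHT} with the standard duality between hypercontractivity and subadditivity of entropy~\cite{CaCo}.

\begin{lemma}\label{lem:entropy}
Every $f\ge0$ satisfies $\Ent f\le\frac12(1+\sqrt\Delta)(\Ent_1f+\Ent_2f)$.
\end{lemma}

\begin{proof}
Put $\eta=(\sqrt\Delta-1)/(\sqrt\Delta+1)$. Birkhoff's theorem~\cite{Bir} states that a positive matrix $M$ with cross-ratio at most $\Delta$ satisfies $\osc\ln(Mg/Mg')\le\eta\osc\ln(g/g')$ for all positive vectors $g,g'$.

Let $p>1+\eta$. Maximise $\Ex_\pi[g(x)h(y)]$ over $g,h\ge0$ with $\Ex_\pi g^p=\Ex_\pi h^p=1$. By the case of equality in H\"older's inequality, a maximiser satisfies $g^{p-1}\propto\Ex_\pi[h\,|\,x]$ and $h^{p-1}\propto\Ex_\pi[g\,|\,y]$. In particular, $g$ and $h$ are positive. Birkhoff's theorem with $g'=1$ gives
\[
(p-1)\osc\ln g\le\eta\osc\ln h\quad\text{and}\quad(p-1)\osc\ln h\le\eta\osc\ln g.
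\]
So $g$ and $h$ are constant, and the maximum is $1$.

By scaling and continuity we may assume that $f>0$ and that $\nu=f\pi$ is a distribution. Let $d_i$ be the relative entropy of the marginal $\nu_i$ with respect to $\pi_i$. Take $g=(\nu_1/\pi_1)^{1/p}$ and $h=(\nu_2/\pi_2)^{1/p}$. Jensen's inequality gives
\[
(d_1+d_2)/p-\Ent f=\Ex_\nu\ln(gh/f)\le\ln\Ex_\pi[gh]\le0.
\]
By the chain rule, $\Ent_1f+\Ent_2f=2\Ent f-d_1-d_2\ge(2-p)\Ent f$. Now let $p\downarrow1+\eta$ and note that $1/(1-\eta)=(1+\sqrt\Delta)/2$.
\end{proof}

For variance, a loss of order $\sqrt\Delta$ in a single split is unavoidable, as two Ising spins show. To lose less, we run the induction with a stronger functional. Put $t=\Delta^{1/3}$ and
\[
\mathcal Vf=\max\left\{\Ex_\nu(f-\Ex_\pi f)^2:\ \nu\text{ a distribution with }\nu\le t\pi\right\}.
\]
Then $\Var f\le\mathcal Vf\le t\Var f$. The maximum is unchanged if we allow $\nu$ to have mass less than $1$. Define $\mathcal V_1f$ and $\mathcal V_2f$ by conditioning and averaging, as for entropy, with the same value of $t$.

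\begin{lemma}\label{lem:variance}
Every $f$ satisfies $\mathcal Vf\le20t(\mathcal V_1f+\mathcal V_2f)$.
\end{lemma}

\begin{proof}
Write $\pi^y=\pi(\cdot\,|\,y)$, $u_1=f-\Ex_\pi[f\,|\,y]$ and $u_2=f-\Ex_\pi[f\,|\,x]$. We first note that, for $c\ge1$ and any distribution $\omega\le t^2\pi$,
\begin{align}\label{eqn:fibre}
\omega_2\le ct\pi_2\ \Longrightarrow\ \Ex_\omega u_1^2\le ct\,\mathcal V_1f,
\qquad
\omega_1\le ct\pi_1\ \Longrightarrow\ \Ex_\omega u_2^2\le ct\,\mathcal V_2f.
\end{align}
Indeed, in the first case each measure $\omega(\cdot,y)/(ct\pi_2(y))$ has mass at most $1$ and is bounded by $t\pi^y$. The second case is symmetric.

For any $y,y'$, we have $\pi^y\le t^2\pi^{y'}$ everywhere or $\pi^{y'}\le t\pi^y$ everywhere, since otherwise the cross-ratio would exceed $t^3$. So we can choose $\rho^{yy'}\in\{\pi^y,\pi^{y'}\}$ with
\[
\rho^{yy'}\le t\pi^y\quad\text{and}\quad\rho^{yy'}\le t^2\pi^{y'}.
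\]
Let $\nu\le t\pi$ be a distribution. Draw $(x_0,y)\sim\nu$ and $y'\sim\pi_2$ independently, and then draw $x\sim\rho^{yy'}$. The laws of $(x_0,y)$, $(x,y)$ and $(x,y')$ are all bounded by $t^2\pi$. The laws of $y$ and $y'$ are bounded by $t\pi_2$. Since $\rho^{yy'}\le\pi^y+\pi^{y'}$, the law of $x$ is bounded by $(t+1)\pi_1\le2t\pi_1$. Now
\[
f(x_0,y)-\Ex_\pi[f\,|\,y']=u_1(x_0,y)-u_1(x,y)+u_2(x,y)-u_2(x,y')+u_1(x,y').
\]
Averaging the left side over $y'$ gives $f(x_0,y)-\Ex_\pi f$. So Jensen's inequality, the Cauchy--Schwarz inequality and~\eqref{eqn:fibre} yield
\[
\Ex_\nu(f-\Ex_\pi f)^2\le5\,(3t\,\mathcal V_1f+4t\,\mathcal V_2f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
For $X\subseteq E$, define $\Ent_X$, $\Var_X$ and $\mathcal V_X$ by conditioning on $S\setminus X$ and averaging. Let $A$ be a displayed set. Given $S\setminus X$, the law of $S\cap X$, viewed as a matrix indexed by the subsets of $X\cap A$ and of $X\setminus A$, is proportional to a submatrix of the one defining $\Delta(A)$. So Lemmas~\ref{lem:entropy} and~\ref{lem:variance} apply at every split. By Lemma~\ref{lem:rounds},
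\[
\Ent f\le C_1\sum_{e\in E}\Ent_ef\quad\text{and}\quad
\Var f\le\mathcal Vf\le(20t)^D\sum_{e\in E}\mathcal V_ef\le C_2\sum_{e\in E}\Var_ef,
\]
where $C_1=((1+\sqrt\Delta)/2)^D$ and $C_2=t(20t)^D$.

Let $P$ be the transition matrix of our chain. Let $Q$ be that of the heat-bath chain, which resamples a uniformly chosen element given all the others. Since $r/(1+r)\le\min\{1,r\}$ for $r>0$, we have $P=\frac12(Q+P')$ for a Markov kernel $P'$ that is reversible with respect to $\pi$. Convexity of entropy and the chain rule give $\Ent(Qf)\le\Ent f-\frac1m\sum_e\Ent_ef$. Also $\Ent(P'f)\le\Ent f$. Hence
\[
\Ent(Pf)\le\Big(1-\frac1{2mC_1}\Big)\Ent f.
\]
The initial relative entropy is at most $\ln(1/\pi_{\min})$, so Pinsker's inequality gives the first bound.

The Dirichlet form of $Q$ is $\frac1m\sum_e\Var_ef$, so $P$ has spectral gap at least $1/(2mC_2)$. As $P$ is lazy, the second bound follows from~\cite[Theorem~12.4]{LePe}.
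\end{proof}

\subsection{Trees of switches}

Both lower bounds come from one lemma. Fix $J>0$ and $\gamma\ge0$ with $(1-6\gamma)J\ge8$, and put $\delta=e^{-13J}$. Let $B$ be a finite set, and let each $S\subseteq B$ have a \emph{phase} $\sigma(S)\in\{0,1,*\}$. A \emph{switch} is a sequence $\nu_1,\dots,\nu_r$ of positive distributions on $2^B$ such that
\begin{itemize}
\item[(S1)] $\nu_1(\sigma=1)\le\delta$, $\nu_r(\sigma=0)\le\delta$, and $\nu_i(\sigma=*)\le\delta$ for all $i$;
\item[(S2)] $\osc\ln(\nu_{i+1}/\nu_i)\le1$ for all $i<r$.
\end{itemize}
Let $E_0=B$, and let $E_{j+1}$ be the disjoint union of a \emph{root} copy of $B$ and three copies of $E_j$. We write a subset of $E_{j+1}$ as $S=(S_0,S_1,S_2,S_3)$ and call $S_1,S_2,S_3$ its \emph{children}. The phase of $S$ is that of $S_0$, and $\sigma_a$ stands for $\sigma(S_a)$.

Suppose that for each $j$ we are given functions $\Psi_1,\Psi_2,\Psi_3$ on $2^{E_{j+1}}$ with
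\begin{align}\label{eqn:coupling}
0\le\Psi_a\le2J,\qquad\text{and}\qquad|\Psi_a-2J\sigma_0\sigma_a|\le\gamma J\ \text{ whenever }\sigma_0,\sigma_a\ne*.
\end{align}
A sequence of indices $i_0,i_1,\dots$ then defines distributions $\pi_j$ on $2^{E_j}$ by
\begin{align}\label{eqn:recursion}
\pi_0=\nu_{i_0},\qquad\pi_{j+1}(S)\propto\nu_{i_{j+1}}(S_0)\prod_{a=1}^3\pi_j(S_a)e^{\Psi_a(S)}.
\end{align}

\begin{lemma}\label{lem:tree}
Put $b=(1-6\gamma)J-8$. The indices can be chosen so that, for every $h$, some $\mathcal A\subseteq2^{E_h}$ satisfies
\[
\min\{\pi_h(\mathcal A),1-\pi_h(\mathcal A)\}\ge e^{-J}/4\quad\text{and}\quad\pi_h(\Piv(\mathcal A))\le4e^{-bh}.
\]
\end{lemma}

\begin{proof}
We first tilt the measures to make the two phases look alike. Let $\chi(0)=0$, $\chi(1)=J$ and $\chi(*)=3J$. Define distributions $p_j\propto\pi_je^{\chi(\sigma)}$ and $\tilde\nu_i\propto\nu_ie^{4\chi(\sigma)}$. If $i_{j+1}=i$, then $p_{j+1}$ is proportional to
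\[
W(S)=\tilde\nu_i(S_0)\prod_{a=1}^3p_j(S_a)e^{\Phi_a(S)},\qquad\Phi_a=\Psi_a-\chi(\sigma_0)-\chi(\sigma_a).
\]
Let $u=e^{\gamma J}$. Let $\psi(s,s')=1$ if $s=s'\ne*$, and $\psi(s,s')=e^{-J}$ otherwise. By~\eqref{eqn:coupling}, we always have $e^{\Phi_a}\le u\psi(\sigma_0,\sigma_a)$, and we have $e^{\Phi_a}\ge1/u$ when $\sigma_0=\sigma_a\ne*$.

Let $f_0$ be the indicator of phase $1$, and let $f_{j+1}(S)$ be the majority of $f_j(S_1),f_j(S_2),f_j(S_3)$. Put $\mathcal G_j^s=\{\sigma=f_j=s\}$, so that $\mathcal G_j^*$ is empty. Let $\mathcal B_j$ be the complement of $\mathcal G_j^0\cup\mathcal G_j^1$, and let $\mathcal P_j=\Piv(\{f_j=1\})$. We choose the indices in turn so that
\begin{align}\label{eqn:invariant}
p_j(\mathcal G_j^0),\ p_j(\mathcal G_j^1)\ge\tfrac14,\qquad p_j(\mathcal B_j)\le e^{-J},\qquad p_j(\mathcal P_j)\le e^{-bj}.
\end{align}

Suppose that~\eqref{eqn:invariant} holds for $j$, and for now let $i$ be arbitrary. For $s\in\{0,1\}$,
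\begin{align}\label{eqn:phaseweight}
(4u)^{-3}\,\tilde\nu_i(\sigma=s)\le W(\sigma_0=s)\le u^3\,\tilde\nu_i(\sigma=s).
\end{align}
As $\tilde\nu_i(\sigma=*)\le e^{12J}\delta\le1/2$, the total mass of $W$ is at least $1/(128u^3)$.

Call the child $S_a$ \emph{deviant} if $S_a\notin\mathcal G_j^{\sigma_0}$. A deviant child with $\psi(\sigma_0,\sigma_a)=1$ lies in $\mathcal B_j$. So, for each value of $\sigma_0$,
\[
\sum_{S_a\text{ deviant}}p_j(S_a)\psi(\sigma_0,\sigma_a)\le2e^{-J}.
\]
Every $S\in\mathcal B_{j+1}$ has two deviant children. Since $1536<e^8$, it follows that
\[
p_{j+1}(\mathcal B_{j+1})\le128u^3\cdot3u^3(2e^{-J})^2\le e^{-b}e^{-J}\le e^{-J}.
\]
Every $S\in\mathcal P_{j+1}$ has a child in $\mathcal P_j$ such that $f_j$ differs on the other two children. One of those two is deviant. Hence
\[
p_{j+1}(\mathcal P_{j+1})\le128u^3\cdot6u^3\cdot2e^{-J}p_j(\mathcal P_j)\le e^{-b}p_j(\mathcal P_j).
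\]

Now we choose $i$. Let $R_i=W(\sigma_0=1)/W(\sigma_0=0)$. By (S1) and~\eqref{eqn:phaseweight}, both $R_1$ and $1/R_r$ are at most $128u^6e^{4J}\delta<1$. By (S2), $R_{i+1}\le eR_i$. So some $i$ has $1\le R_i\le e$. For this $i$ and $s\in\{0,1\}$,
\[
p_{j+1}(\mathcal G_{j+1}^s)\ge\frac{1-e^{-J}}{1+e}-e^{-J}\ge\frac14.
\]
The base case is similar. There $p_0(\mathcal B_0)\le e^{3J}\delta\le e^{-J}$ for every index, and we choose $i_0$ in the same way from the ratios $e^J\nu_i(\sigma=1)/\nu_i(\sigma=0)$.

Finally, $\pi_h$ is $p_he^{-\chi(\sigma)}$ divided by a constant in $[1/4,1]$. So $\mathcal A=\{f_h=1\}$ has the required properties.
\end{proof}

In each application we shall have a graph with $O(3^h)$ vertices for every $h$. Adding isolated vertices does not affect the chain. So~\eqref{eqn:bottleneck} and Lemma~\ref{lem:tree} will give, for all large $n$,
\begin{align}\label{eqn:conclusion}
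\tau(1/4)=\Omega\big(n^{b/\ln3}\big).
\end{align}

\subsection{A slow weight function for every $\lambda$}

When $\lambda$ is close to $1$, each vertex of a cut transmits only a weak interaction. The point of the construction is to make $k$ such vertices act in unison.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $J=\frac18k\ln\hat\lambda$ and $\gamma=0$. We may assume $J\ge8$, as otherwise the claimed exponent is negative.

\emph{The graphs.} Let $M$ be large. A \emph{block} consists of a complete bipartite graph between $k$ \emph{hubs} and $M$ other vertices, together with one pendant edge at each of these $k+M$ vertices. The pendant edges at the hubs are \emph{links}, and the other $M$ pendant edges are \emph{data edges}. Let $G_0$ be a block. To form $G_{j+1}$, take a new root block and three copies of $G_j$. In each copy, identify the free ends of the $k$ links of its root block with the $k$ hubs of the new block.

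The hubs of a child block are thus matched to the hubs of its parent. We can pass from one set of hubs to the other through bags of size $k+1$, exchanging one hub at a time. It follows that $G_h$ has tree-width at most $k$.

\emph{The switch.} Let $B$ be the edge set of a block. A subset of $B$ has phase $0$ if it contains at most $M/2$ data edges. It has phase $1$ if it contains at least $M/2+k$ data edges and all the other edges. Otherwise it has phase $*$.

Under $\nu_i$ the edges are independent. Each data edge is present with probability $z_i/(1+z_i)$, where $1/2=z_1<\dots<z_r=2$ and $z_{i+1}/z_i\le e^{1/M}$. Each other edge is present with probability $z/(1+z)$. Then (S2) holds. Moreover,
\[
\nu_i(\sigma=*)\le k(M+1)/z+O(k/\sqrt M),
\]
while $\nu_1(\sigma=1)$ and $\nu_r(\sigma=0)$ tend to $0$ as $M\to\infty$. Choosing $M$ and then $z$ large, we obtain (S1).

\emph{The weights.} Regard each $G_j$ as one of the three copies inside $G_{j+1}$, and let $G_\infty$ be the union of all the $G_j$. For a block $c$ of $G_\infty$, let $F_c$ be the union of $c$ and its parent, without the links of the parent and their far ends. Every vertex lies in at most four of the graphs $F_c$. For any graph $H$, let $\zeta_c(H)$ be the least number of vertices whose deletion from $H\cap F_c$ leaves no component that has more than $M/2$ data edges from each of the two blocks. Put
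\[
w(H)=\prod_{e\in E(H)}z_e\prod_c\hat\lambda^{\zeta_c(H)/4}.
\]
Here $z_e=z_{i_j}$ if $e$ is a data edge in a block of height $j$, $z_e=z$ for the other edges of $G_\infty$, and $z_e=1$ for edges outside $G_\infty$.

Let $H,H_1,H_2,K$ be as in~\eqref{eqn:mult}, and put $K_c=K\cap V(F_c)$. The union of $K_c$ with deletion sets for $H_1$ and $H_2$ is a deletion set for $H$. Conversely, a deletion set for $H$ restricts to deletion sets for $H_1$ and $H_2$, which overlap only in $K_c$. Thus
\[
|\zeta_c(H)-\zeta_c(H_1)-\zeta_c(H_2)|\le|K_c|.
\]
As $\sum_c|K_c|\le4|K|$, the function $w$ is $\lambda$-multiplicative.

\emph{The couplings.} On $G_h$, the distribution $\pi\propto w$ has the form~\eqref{eqn:recursion} with $\Psi_a=\frac14\zeta_c\ln\hat\lambda$, where $c$ is the root block of the $a$th child. We always have $\zeta_c\le k$, by deleting the hubs of $c$. If either block has phase $0$, then $\zeta_c=0$.

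Suppose both blocks have phase $1$, and delete fewer than $k$ vertices. Some link of $c$ survives, and it connects all the surviving data edges of both blocks. Each deleted vertex destroys at most one data edge, so more than $M/2$ survive in each block. Hence $\zeta_c=k$.

So~\eqref{eqn:coupling} holds, and we choose the indices by Lemma~\ref{lem:tree}. Now~\eqref{eqn:conclusion} gives the exponent $(J-8)/\ln3\ge\frac18k\log_3\hat\lambda-8$.
\end{proof}

\subsection{The random cluster model}

Fix $q>2$. In this subsection we allow edge weights $v_e>0$, so that $S$ has weight $q^{\kappa(S)}\prod_{e\in S}v_e$. Given the states of any other edges, $e$ is present with probability between $v_e/(q+v_e)$ and $v_e/(1+v_e)$.

Our switch is a clique with terminals attached. It adapts the gadget that Goldberg and Jerrum~\cite{GoJe} used to prove hardness of approximation. We need the number of terminals to be linear in the order of the clique, and the error probabilities to be exponentially small. The two phases come from the discontinuous transition on the complete graph, which was analysed by Bollob\'as, Grimmett and Janson~\cite{BGJ}. We derive the estimates that we need using their colouring method.

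Let $\Pb_\beta$ be the random cluster measure on $K_N$ with all edge weights $\beta/N$. Given parameters $\theta,\xi,R$, call a component \emph{large} if it has more than $R$ vertices. Let $\mathcal O$ be the event that some component has at least $\theta N$ vertices. Let $\mathcal D$ be the event that at most $\xi N$ vertices lie in large components.

\begin{lemma}\label{lem:meanfield}
There are $\theta>0$ and $0<\beta_0<\beta_1<\beta_2$ with the following property. For every sufficiently small $\xi>0$ there are $R,c>0$ such that, for all large $N$,
\begin{enumerate}
\item $\Pb_\beta(\mathcal D)\ge1-e^{-cN}$ whenever $0<\beta\le\beta_0$;
\item $\Pb_\beta(\mathcal O\cup\mathcal D)\ge1-e^{-cN}$ whenever $0<\beta\le\beta_2$;
\item $\Pb_\beta(\mathcal O)\ge1-e^{-cN}$ whenever $\beta_1\le\beta\le\beta_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_c=\frac{2(q-1)}{q-2}\ln(q-1)$. The inequalities $1-1/y<\ln y<(y-1/y)/2$ for $y>1$ show that $2<\beta_c<q$. Choose $\beta_c<\beta_1<\beta_2<q$. Then choose $\theta>0$ so that $\beta_0:=\beta_2(1/q+3\theta)<1$. Let $\xi<\theta$, and write $v=\beta/N$ and $p=v/(1+v)$.

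We start with a bound for subcritical random graphs. Let $|U|\le N$ and $|U|p\le\beta_0$, and put $c_1=(1-\beta_0)^2\xi/16$. We claim that, if $R$ and then $N$ are large enough,
\begin{align}\label{eqn:subcritical}
\Pb\big(G(U,p)\text{ has at least }\xi N\text{ vertices in large components}\big)\le e^{-c_1N}.
\end{align}
Let $s=\lceil\xi N\rceil$ and $j=\lceil s/R\rceil$. On this event, some set of at most $j$ vertices has components that cover at least $s$ vertices. Exploring from that set reveals at least $s-j$ edges within $s|U|$ queries. For a fixed set, once $j\le(1-\beta_0)s/2$, Chernoff's bound shows that this has probability at most $e^{-(1-\beta_0)^2s/8}$. There are at most $(eN/j)^j$ such sets, which is less than $e^{c_1N}$ for large $R$. This proves~\eqref{eqn:subcritical}. Part~1 follows, as $\Pb_\beta$ is dominated by $G(N,p)$.

For part~2, colour each component red with probability $1/q$, independently. A coloured configuration has weight $v^{|S|}(q-1)^{\kappa'}$, where $\kappa'$ counts the components that are not red. So, given the set $U$ of red vertices, the red subgraph is distributed as $G(U,p)$.

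Let $S\notin\mathcal O\cup\mathcal D$. Then some family of its large components has total order between $\xi N$ and $2\theta N$. With probability at least $q^{-N/R}$, the red large components are exactly these. Independently, by Markov's inequality, the other components contribute at most $(1/q+\theta)N$ red vertices with probability at least $\theta$. If both events occur, then $|U|p\le\beta_0$ and the red subgraph has the property in~\eqref{eqn:subcritical}. Therefore
\[
\theta q^{-N/R}\big(1-\Pb_\beta(\mathcal O\cup\mathcal D)\big)\le e^{-c_1N},
\]
and part~2 follows on taking $R$ large.

For part~3, it now suffices to show that $\Pb_\beta(\mathcal D)$ is exponentially small. Each $S\in\mathcal D$ consists of a spanning forest $F$ with the same components, together with some of the at most $(RN+\xi^2N^2)/2$ pairs inside those components. So the total weight of $\mathcal D$ is at most
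\[
(1+v)^{(RN+\xi^2N^2)/2}\sum_Fq^{N-|F|}v^{|F|}\le\exp\Big(N\Big(\ln q+\frac\beta{2q}+\frac{\beta\xi^2}2\Big)+O(1)\Big).
\]
To bound the partition function $Z$ from below, keep only the coloured configurations with $N-N'$ red vertices, where $N'=\lfloor N/q\rfloor$. A graph on $N'$ vertices with $i$ edges has at least $N'-i$ components, and $q-1>1$. Hence
\[
Z\ge\binom N{N'}(1+v)^{\binom{N-N'}2}(q-1)^{N'}\Big(1+\frac v{q-1}\Big)^{\binom{N'}2}.
\]
By Stirling's formula, the right side equals
\[
\exp\Big(N\Big(\ln q+\frac\beta{2q}+\frac{(q-2)^2}{2q(q-1)}(\beta-\beta_c)+o(1)\Big)\Big).
\]
As $\beta\ge\beta_1>\beta_c$, part~3 follows for small $\xi$.
\end{proof}

A \emph{block} is now a clique $K_N$, called the \emph{core}, together with $4t$ \emph{terminals}, each adjacent to the whole core. Core edges have weight $\beta/N$ and terminal edges have weight $v'$. A subset of the edges induces a partition of the terminals. The subset has phase $0$ if this partition has rank at most $t/48$, phase $1$ if it has at most $t/48$ classes, and phase $*$ otherwise. Put $J=\frac12t\ln q$, so that $\delta=q^{-13t/2}$.

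\begin{lemma}\label{lem:block}
There are integers $C,d$, depending only on $q$, such that the following holds for all large $t$. Let $N=Ct$, $d/(2N)\le v'\le d/N$ and $0<\beta\le\beta_2$. Then the random cluster measure $\nu$ of the block satisfies $\nu(\sigma=*)\le\delta$. Moreover, $\nu(\sigma=1)\le\delta$ if $\beta\le\beta_0$, and $\nu(\sigma=0)\le\delta$ if $\beta\ge\beta_1$.
\end{lemma}

\begin{proof}
We choose $d$, then $\xi$, then $R$ and $c$ from Lemma~\ref{lem:meanfield}, and finally $C$. Condition on the core edges and reveal the terminal edges one at a time. For large $t$, each is present with conditional probability between $d/(4qN)$ and $d/N$.

Suppose that the core is in $\mathcal O$, and fix a component with at least $\theta N$ vertices. If $\sigma\ne1$ and $t\ge96$, then at least $t/96$ terminals have no edge to this component. This has probability at most $2^{4t}\exp(-d\theta t/(384q))$, which is at most $\delta/2$ if $d$ is large.

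Suppose that the core is in $\mathcal D$. Call a core vertex \emph{exposed} if its component in the core is large or has already received a terminal edge. Call a terminal edge \emph{bad} if it is present and its core end is exposed just before it is revealed. Without the bad edges no two terminals are connected. So $\sigma\ne0$ requires more than $t/48$ bad edges.

As long as at most $s=\xi N/R$ terminal edges are present, at most $2\xi N$ vertices are exposed. During this period, at most $8\xi tN$ of the edges examined lead to exposed vertices. We use the bound $\Pb(\Bin(\ell,p)\ge a)\le(e\ell p/a)^a$ twice, once for the bad edges and once for all terminal edges. The probability that $\sigma\ne0$ is then at most
\[
(384e\xi d)^{t/48}+(4edt/s)^s.
\]
The first term is at most $\delta/4$ if $\xi$ is small. Since $s=\xi Ct/R$, the second is at most $\delta/4$ if $C$ is large.

It remains to control the core. Summing over the terminal edges multiplies the weight of each core configuration by $q^{4t}$ times a factor between $1$ and $(1+v')^{4tN}\le e^{4dt}$. So the law of the core under $\nu$ is at most $e^{4dt}\Pb_\beta$. For large $C$, each exceptional event in Lemma~\ref{lem:meanfield} therefore has probability at most $e^{4dt-cCt}\le\delta/2$. The three assertions follow.
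\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RC}]
\emph{Available weights.} We use the series and parallel reductions of the random cluster model~\cite{Sok}. A path of $\ell$ edges of weight $\mu$ acts as one edge of weight $y_\ell=q/((1+q/\mu)^\ell-1)$. Also, $j$ such paths in parallel act as one edge of weight $(1+y_\ell)^j-1$. This means that the event that the paths connect their common ends has the same joint law with the rest of the graph as the presence of that edge. Since $y_\ell\to0$, the set $\mathcal W$ of weights obtained with $\ell\ge2$ and $j\ge1$ is dense in $(0,\infty)$.

\emph{The switch.} Let $t=\lfloor k/(C+4)\rfloor$ and $\gamma=1/12$. Assume for now that $k$ is large in terms of $q$, so that Lemma~\ref{lem:block} applies and $J\ge16$. Pick $v'\in\mathcal W$ as in that lemma. Pick $v_1<\dots<v_r$ in $\mathcal W$ with $Nv_1\le\beta_0$, $\beta_1\le Nv_r\le\beta_2$ and $v_{i+1}/v_i\le e^{1/N^2}$. Let $\nu_i$ be the measure of the block with core weight $v_i$. Then (S1) and (S2) hold.

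\emph{The graphs.} Divide the terminals of a block into sets $T_0,T_1,T_2,T_3$ of size $t$. Let $G_0$ be a block. Form $G_{j+1}$ from a new root block and three copies of $G_j$, by identifying the set $T_a$ of the new block with the set $T_0$ of the root block of the $a$th copy. Blocks of height $j$ get core weight $v_{i_j}$. Using the blocks as bags, we see that $G_h$ has tree-width less than $(C+4)t\le k$.

\emph{The couplings.} Attach the three copies one after another. Let $P_a$ and $Q_a$ be the partitions of $T_a$ induced by $S_0\cup\dots\cup S_{a-1}$ and by $S_a$. By~\eqref{eqn:glue}, the random cluster measures of the graphs $G_j$ satisfy~\eqref{eqn:recursion} with
\[
\Psi_a=\big(r(P_a)+r(Q_a)-r(P_a\vee Q_a)\big)\ln q.
\]
By~\eqref{eqn:rank}, $0\le\Psi_a\le\min\{r(P_a),r(Q_a)\}\ln q\le2J$.

Consider one terminal set of a block, with arbitrary graphs attached to the other three. If the block has phase $1$, then the partition induced on this set has rank at least $t-t/48$. If the block has phase $0$, then the rank is at most $t/48$. Indeed, the connections inside the block are generated by at most $t/48$ pairs of terminals. Without these pairs the members of our set are isolated, and each pair raises the rank by at most one.

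Hence $\Psi_a\le\frac t{48}\ln q$ if $\sigma_0=0$ or $\sigma_a=0$. If $\sigma_0=\sigma_a=1$, then $\Psi_a\ge(t-\frac t{24})\ln q$. This proves~\eqref{eqn:coupling}, so Lemma~\ref{lem:tree} applies with $b=\frac14t\ln q-8$.

\emph{Removing the weights.} Replace each edge of $G_h$ by the parallel paths that realise its weight. The new graph is simple and has tree-width at most $k$. It has $O(3^h)$ vertices, because the weights come from a finite list that does not depend on $h$. Recording which systems of paths connect their ends maps the distribution given by~\eqref{eqn:RC} to $\pi_h$. One flip in the new graph changes at most one edge of the image. So the preimage of $\mathcal A$ also satisfies the bounds of Lemma~\ref{lem:tree}, and~\eqref{eqn:conclusion} holds.

For $k$ above a threshold $k_0(q)$, we have $b/\ln3\ge c_qk$ for some $c_q>0$. We may assume that $c_q\le1/k_0(q)$. For smaller $k$, a path then suffices, since $\tau(1/4)\ge m/4$.
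\end{proof}

\section{Vertex subset Glauber dynamics}\label{sec:vertex}

Bordewich and Kang also considered the \emph{single site flip chain}, which is the analogous chain on subsets $S\subseteq V$ with weights $w(G[S])$. They call $w$ \emph{vertex $\lambda$-multiplicative} if, for every graph $H$, every $A\subseteq V(H)$ and every set $K\subseteq V(H)\setminus A$ containing all the neighbours of $A$ outside $A$,
\[
\hat\lambda^{-|K|}\le\frac{w(H[A])\,w(H-A)}{w(H)}\le\hat\lambda^{|K|}.
\]
Their example is the interlace polynomial, and they state the exponent $2+4(k+1)|\log_2\lambda|$. Theorem~\ref{thm:abstract} improves this as well.

\begin{theorem}
Let $w$ be vertex $\lambda$-multiplicative. On $n$-vertex graphs of tree-width at most $k$, the single site flip chain satisfies $\tau(\eps)=O(n^\alpha\log(n/\eps))$ with $\alpha=\alpha(\hat\lambda^{4(k+1)})$.
\end{theorem}

\begin{proof}
Take a nice tree decomposition of width at most $k$ with an empty root bag. Attach a leaf labelled $v$ to the node at which $v$ is forgotten, and prune all branches without labels. This gives a branch decomposition of $V$.

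Each of its edges displays a set $A$ with at most $k+1$ neighbours outside $A$. For the edge at the leaf $v$, take $A=V\setminus\{v\}$. For any other edge, let $A$ be the set of labels below it; the outside neighbours of $A$ then lie in one bag. Applying the definition to four induced subgraphs gives $\Delta(A)\le\hat\lambda^{4(k+1)}$. The definition with $|K|=1$ gives $\ln(1/\pi_{\min})=O(n)$. Now apply Theorem~\ref{thm:abstract}.
\end{proof}

\section{Conclusion}

For $\lambda$-multiplicative weights on graphs of tree-width $k$, the worst-case mixing time of the single bond flip chain is $n^{\Theta(1+k|\log\lambda|)}$. A fixed-parameter bound fails already for the ferromagnetic Potts model with three or more spins, in its random cluster form.

Two questions remain open. The first is the sharp constant. As $k$ and $k|\log\lambda|$ grow, our bounds place $\alpha^*(k,\lambda)/(k|\log_2\lambda|)$ between $0.078$ and $1.93$. The second is the random cluster model with $1<q<2$. Polynomial mixing on all graphs is known at $q=2$~\cite{GuJe}, and for $q\le1$ it follows from the work of Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV}. In between, the transition on the complete graph is continuous, so our switch is not available.

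\end{document}
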